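\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbf T}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\Pres{{\sf Pres}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}

\title{Higher colimits, fibre squares and $K$-functors}
\author{Claude}
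\date{Autonomous unpublished manuscript}

\begin{abstract}
Derived colimits of the reduced $K$-functors of the fibre square of a free presentation of an algebra are studied in all degrees. They are shown to form the second page of a spectral sequence converging to the reduced $K$-theory of the algebra. For a flat algebra this page is computed in terms of Hochschild homology and truncations of the trace map. The computation is complete if the ground ring contains $\QQ$, is integral for $K_2$ and $K_3$, and holds for $K_n$ away from the primes $p\leq n/2$. Its first case is the formula of Ivanov, Mikhailov and Sosnilo for $K_3$ as a colimit of $K_2$. It follows that the literal analogue of that formula fails in every higher degree, and that over a number field the odd $K$-groups of the fibre square do not depend on the presentation.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix a noetherian regular commutative ring $k$ and an associative unital $k$-algebra $A$. The surjections $F\epi A$ from free algebras form a category $\Pres(A)$. An abelian group built functorially from $F$ and $R={\rm Ker}(F\epi A)$ usually depends on the presentation, but its derived limits and colimits over $\Pres(A)$ are invariants of $A$. Quillen \cite{Q} recovered cyclic homology in characteristic zero as such a limit. Ivanov and Mikhailov \cite{IM} did the same for Hochschild homology over a field:
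$$HH_{2n}(A)=\lim\ R^n/(R^{n+1}+[F,R^n]).$$
Derived colimits were taken up by Ivanov, Mikhailov and Sosnilo. Along with formulas for group, Hochschild and cyclic homology, they found one for reduced algebraic $K$-theory \cite[Prop.~7.3]{IMS}:
\begin{equation}\label{eq_IMS}
\colim\ \tilde K_2(F\times_AF)=\tilde K_3(A).
\end{equation}
We know of no extension of \eqref{eq_IMS} either to higher $K$-functors or to higher colimits. In this paper we extend it in both directions.

The map behind \eqref{eq_IMS} exists in every degree. Since a free algebra has trivial reduced $K$-theory, the square defining $F\times_AF$ gives a homomorphism
$$\kappa:\tilde K_n(F\times_AF)\longrightarrow\tilde K_{n+1}(A).$$
One might guess that $\kappa$ always induces an isomorphism on the colimit. This is false, and the first obstruction is the Dennis trace. For example, let $k$ be $\ZZ$, a number field or a finite field, and let $A$ be flat. Then $\tilde K_3(F\times_AF)$ is independent of the presentation, and there is an exact sequence
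$$\tilde K_5(A)\to HH_5(A)\to\tilde K_3(F\times_AF)\xrightarrow{\kappa}\tilde K_4(A)\to HH_4(A).$$

To state the general answer, set $\TT_j=THH_j(k)$. Thus $\TT_0=k$ and $\TT_1=\Omega^1_{k/\ZZ}$, and for a field of characteristic zero $\TT_j=\Omega^j_{k/\QQ}$ for all $j$. We use a tower of truncations $\Theta_s(A)$ of the reduced topological negative cyclic homology of $A$ (Definition \ref{def_theta}). Each of them is a finite extension of shifted Hochschild complexes with coefficients in the modules $\TT_j$. One has $\Theta_0(A)=0$ and $\Theta_1(A)=\overline{HH}(A)$. Over a number field, $\Theta_s(A)$ is the reduced negative cyclic complex modulo $u^{\lceil s/2\rceil}$. Denote by $K^{(s)}(A)$ the homotopy fibre of the trace $\tilde K(A)\to\Theta_s(A)$. We prove the following.

\begin{enumerate}
\item For every $k$-algebra $A$ there is a spectral sequence (Theorem \ref{th_ss})
$$E^2_{i,n}=\colim_i\ \tilde K_n(F\times_AF)\ \Rightarrow\ \tilde K_{i+n+1}(A).$$
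Formula \eqref{eq_IMS} is its edge isomorphism.

\item Let $A$ be flat over $k$, let $n\geq2$, and let $\lfloor (n-1)/2\rfloor!$ be invertible in $k$. Then (Theorem \ref{th_main})
$$\colim\ \tilde K_n(F\times_AF)=K^{(n-2)}_{n+1}(A).$$
For $n=2$ the right hand side is $\tilde K_3(A)$.

\item If moreover $\lfloor n/2\rfloor!$ is invertible in $k$, then for $i\geq2$ (Theorem \ref{th_main})
$$\colim_i\ \tilde K_n(F\times_AF)=\bigoplus_{1\leq m\leq n/2}H_{4m+i-1}(A,A\otimes\TT_{n-2m}),$$
where $H_*(A,-)$ is Hochschild homology over $k$. For $i=1$ the left hand side is the image of a trace map with values in the right hand side. In particular, for every flat algebra,
\begin{align*}
\colim_1\ \tilde K_2(F\times_AF)&={\rm Im}\big(\tilde K_4(A)\to HH_4(A)\big),\\
\colim_i\ \tilde K_2(F\times_AF)&=HH_{i+3}(A),\qquad i\geq2.
\end{align*}

\item Let $k$ be a number field and $m\geq1$. Then $\tilde K_{2m+1}(F\times_AF)$ does not depend on the presentation. If $A$ has an augmentation with nilpotent kernel, then (Corollary \ref{cor_number})
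$$\colim\ \tilde K_{2m}(F\times_AF)=\tilde K_{4m-1}(A),\qquad \tilde K_{2m+1}(F\times_AF)=\tilde K_{4m+2}(A).$$
Consequently, for every $n\geq3$ there is an algebra for which the groups $\colim\tilde K_n(F\times_AF)$ and $\tilde K_{n+1}(A)$ are not isomorphic.
\end{enumerate}

The conditions on factorials are empty if $\QQ\subseteq k$ or $n\leq3$. Without them, (2) and (3) hold after the factorials are inverted. At the remaining small primes we prove only (1) and do not compute the individual colimits; see Remark \ref{rem_axes}.

The proofs start from the work of Land and Tamme \cite{LT,LT2}, which lets us replace $F\times_AF$ by a differential graded algebra. This algebra turns out to be the Rees algebra of $R$. We filter its topological Hochschild homology by the method of Brun \cite{Brun}, in the form given in \cite{AMMN}. The quotients are those that appear in the $K$-theory of tensor algebras, studied by Lindenstrauss and McCarthy \cite{LM}. The main step is Proposition \ref{prop_comparison}, which compares this filtration with a tower depending on $A$ only. It is analogous to the comparison of the adic and Hodge filtrations by Cuntz and Quillen \cite{CQ}, and it uses the representation spheres of Hesselholt and Madsen \cite{HM}.

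Several other results are close to ours. The obstruction to excision for $K_2$ was found by Guin-Wal\'ery and Loday \cite{GL} and by Keune \cite{Keune}. The fibre square of $k[x]\epi k$ is $k[x,y]/(xy)$, whose $K$-groups over a field were computed in \cite{GRW,H}. Corti\~nas \cite{Cor} described the fibre of the untruncated rational trace by means of the quotients $F/R^n$.

Section 2 collects what we need about homotopy colimits. In Section 3 we construct the spectral sequence and introduce the Rees algebra. Its topological Hochschild and cyclic homology are studied in Section 4. In Section 5 we compute the colimits.

\section{\bf Homotopy colimits over the category of presentations}

Throughout, $k$ is a noetherian regular commutative ring and $\otimes=\otimes_k$. We regard $F$, $R$ and $D=F\times_AF$ as functors on $\Pres(A)$. Questions of size are handled by universes, as in \cite[Rem.~3.1]{IMS}.

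We work in the $\infty$-category of spectra and regard complexes as spectra. Fibres and quotients of spectra are homotopy fibres and cofibres. A spectrum is \emph{$q$-connective} if $\pi_i=0$ for $i<q$, and \emph{$q$-truncated} if $\pi_i=0$ for $i>q$.

For a functor $Z$ from $\Pres(A)$ to spectra, the skeletal filtration of the homotopy colimit gives a strongly convergent spectral sequence
\begin{equation}\label{eq_BK}
E^2_{i,n}=\colim_i\ \pi_nZ\Rightarrow\pi_{i+n}\hocolim Z.
\end{equation}
We call $Z$ \emph{null} if $\hocolim Z=0$. Null functors are closed under extensions, under homotopy colimits, and under composition with functors that preserve homotopy colimits.

\begin{Lemma}\label{lem_hocolim}
The homotopy colimit of a constant functor on $\Pres(A)$ is its value. Homotopy colimits over $\Pres(A)$ commute with smash products, relative derived tensor products and $THH$. Moreover, $R$ is null and
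$$\hocolim F\simeq A\simeq\hocolim D.$$
\end{Lemma}
\begin{proof}
The category $\Pres(A)$ is non-empty and has pairwise coproducts. So it is contractible, and its diagonal functor has a left adjoint and is therefore homotopy cofinal (cf.\ \cite[Prop.~2.3, 2.9]{IMS}). This proves the claims about constant functors and smash products. Relative tensor products and $THH$ are geometric realizations of smash products.

By \cite[Cor.~3.8, Rem.~3.10]{IMS}, $\colim_iF=\pi_i(F_\bullet)$ for a free simplicial resolution $F_\bullet$ of $A$. Hence $\hocolim F\simeq A$. The remaining claims follow from the exact sequences $R\mono F\epi A$ and $R\mono D\epi F$.
\end{proof}

\begin{Lemma}\label{lem_bottom}
Let $Z$ be null and $q$-connective. Then $\colim_i\pi_qZ=0$ for $i=0,1$. If $\tau_{>q}Z$ is constant, then $\colim_i\pi_qZ=\pi_{q+i-1}Z$ for $i\geq2$.
\end{Lemma}
\begin{proof}
The fibre sequence $\tau_{>q}Z\to Z\to\Sigma^q\pi_qZ$ gives
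$\colim_i\pi_qZ=\pi_{q+i-1}\hocolim\tau_{>q}Z$.
\end{proof}

\section{\bf Fibre squares}

We write $K$ for non-connective $K$-theory and $\tilde K(B)$ for the cofibre of $K(k)\to K(B)$. By Gersten's theorem \cite[Cor.~3.9]{Ger}, $\tilde K(F)=0$. (In negative degrees one applies the same theorem over Laurent polynomial rings over $k$.) We also use the following results.

\begin{itemize}
\item[(A)] \cite[Main Theorem]{LT}, \cite[Th.~1.1]{LT2}. There is a natural associative $k$-algebra spectrum $C$, together with a factorization of the square defining $D$ through a square
$$\begin{tikzcd}D\arrow[r]\arrow[d]&F\arrow[d]\\F\arrow[r]&C\end{tikzcd}$$
and a map $C\to A$. The functor $K$ sends this square to a cartesian square, and the induced map $F\otimes^L_DF\to C$ is an equivalence of spectra.

\item[(B)] \cite[Th.~B]{LT2}. If $P\to D$ is a map of $k$-algebras such that $F\otimes^L_PF\to A$ is an equivalence, then the canonical map to $C$ from the homotopy pushout of $k$-algebras $F\leftarrow P\to F$ is an equivalence.

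\item[(C)] \cite[Th.~7.0.0.2]{DGM}, \cite{Good}. Let $B\to B'$ be a map of connective $k$-algebra spectra which is surjective on $\pi_0$ with nilpotent kernel. Let $Q$ be the fibre of $THH(B)\to THH(B')$. The trace identifies the fibre of $K(B)\to K(B')$ with $TC(Q)$. Rationally, this fibre is naturally equivalent to $\Sigma Q_{hS^1}$.

\item[(D)] \cite[Th.~2.7]{CMM}. For every prime $p$, the functor $TC/p$ commutes with homotopy colimits of connective cyclotomic spectra.
\end{itemize}

Since $\tilde K(F)=0$, statement (A) gives a natural equivalence
\begin{equation}\label{eq_DC}
\Sigma\tilde K(D)\simeq\tilde K(C),
\end{equation}
under which $\kappa$ is induced by $C\to A$.

\subsection{The spectral sequence}

\begin{Theorem}\label{th_ss}
For any $k$-algebra $A$, the map $\kappa$ induces an equivalence
$\hocolim\Sigma\tilde K(F\times_AF)\simeq\tilde K(A)$.
Hence there is a spectral sequence
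$$E^2_{i,n}=\colim_i\ \tilde K_n(F\times_AF)\Rightarrow\tilde K_{i+n+1}(A).$$
\end{Theorem}
\begin{proof}
By (A), $C$ is connective and $\pi_0C=F\otimes_DF=A$. Lemma \ref{lem_hocolim} gives $\hocolim C\simeq A\otimes^L_AA=A$, and then $\hocolim THH(C)\simeq THH(A)$. So the fibre $Q$ of $THH(C)\to THH(A)$ is null. It is also connective.

By (D), the spectrum $\hocolim TC(Q)$ vanishes modulo every prime, and by (C) it vanishes rationally. Thus $TC(Q)$ is null. By (C), $TC(Q)$ is the fibre of $\tilde K(C)\to\tilde K(A)$. It remains to apply \eqref{eq_DC} and \eqref{eq_BK}.
\end{proof}

\begin{Remark}
The kernels of the two projections $D\to F$ have zero intersection, so $\pi_1C={\rm Tor}_1^D(F,F)=0$. Thus the fibre of $C\to A$ is $2$-connective. By Waldhausen's connectivity estimate (see \cite[\S2]{LT}), the fibre of $K(C)\to K(A)$ is $3$-connective. Therefore $\tilde K_n(D)$ is constant for $n\leq1$, and the spectral sequence gives $E^2_{0,2}=\tilde K_3(A)$. This is \eqref{eq_IMS}.
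\end{Remark}

\subsection{The Rees algebra}

From now on $A$ is flat over $k$. We write $T_B(M)$ for the tensor algebra of a $B$-bimodule $M$, and $HH(B;M)$ for the Hochschild complex over $k$. Set $R^0=F$ and
$$N=R^2/R^3.$$
If $V$ is the $k$-module spanned by the free generators of $F$, there is the standard bimodule resolution
\begin{equation}\label{eq_res}
0\longrightarrow F\otimes V\otimes F\longrightarrow F\otimes F\longrightarrow F\longrightarrow0.
\end{equation}

\begin{Lemma}\label{lem_flat}
The ideals $R^j$ are flat over $F$ on either side, and $R^{\otimes_Fj}=R^j$. The bimodule $N$ is flat over $A$ on either side, and $N^{\otimes_Am}=R^{2m}/R^{2m+1}$. The functor $N^{\otimes_Am}$ is null for $m\geq1$.
\end{Lemma}
\begin{proof}
The sequence \eqref{eq_res} splits as a sequence of one-sided modules. Tensoring it with $A$ on one side gives a flat resolution of length one of the $F$-module $A$. So $R$ is flat, which proves the first claim. The second follows from $R^j/R^{j+1}=A\otimes_FR^j=R^j\otimes_FA$. By Lemma \ref{lem_hocolim}, $R^j=R\otimes_F^LR^{j-1}$ is null for $j\geq1$. Hence so is $R^{2m}/R^{2m+1}$.
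\end{proof}

Equip $T_F(\Sigma R)$ with the differential that restricts to the inclusion $R\to F$ in degree one. Its component of degree $j$ is $R^j$. On this component the differential is an alternating sum of $j$ copies of the inclusion $R^j\subseteq R^{j-1}$. So the underlying complex is
\begin{equation}\label{eq_rees}
F\hookleftarrow R\xleftarrow{\ 0\ }R^2\hookleftarrow R^3\xleftarrow{\ 0\ }R^4\hookleftarrow\cdots.
\end{equation}

\begin{Proposition}\label{prop_rees}
The $k$-algebra $C$ is naturally equivalent to the differential graded algebra \eqref{eq_rees}.
\end{Proposition}
\begin{proof}
Put $P=T_F(R)$, in degree zero. Let $\alpha,\beta:P\to F$ be the homomorphisms which are the identity on $F$, with $\alpha|_R$ the inclusion and $\beta|_R=0$. They define a map $P\to D$. Viewed as a left $P$-module through $\beta$, the algebra $F$ has the flat resolution $P\otimes_FR\mono P$. Base change along $\alpha$ turns it into $R\mono F$. So $F\otimes^L_PF\simeq A$, and by (B) the algebra $C$ is the homotopy pushout of $\alpha$ and $\beta$.

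Let $R'$ be the cone of the identity of $R$. Then $\beta$ factors as $P\to T_F(R')\xrightarrow{\sim}F$, and the ordinary pushout of $F\xleftarrow{\alpha}P\to T_F(R')$ is \eqref{eq_rees}. This gives a natural map from $C$ to \eqref{eq_rees}. It respects the exhaustive increasing filtrations induced by tensor degree over $F$.

On associated graded algebras, the diagram becomes $T_F$ applied to $0\leftarrow R\to R'$. By Lemma \ref{lem_flat}, these tensor algebras agree with the derived ones. The derived tensor algebra functor is a left adjoint, so the homotopy pushout of the graded diagram is $T_F(\Sigma R)$. Thus our map is an equivalence on associated graded algebras, and hence an equivalence.
\end{proof}

From now on $C$ denotes the algebra \eqref{eq_rees}.

\begin{Lemma}\label{lem_dim3}
For an ordinary $A$-bimodule $M$, the complex $HH(C;M)$ is $3$-truncated.
\end{Lemma}
\begin{proof}
As for any tensor algebra, the sequence
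$$0\longrightarrow C\otimes_F\Sigma R\otimes_FC\longrightarrow C\otimes_FC\longrightarrow C\longrightarrow0,$$
with first map $c\otimes x\otimes c'\mapsto cx\otimes c'-c\otimes xc'$, is exact. It is compatible with the differentials because $dx\in F$ for $x\in\Sigma R$. By Lemma \ref{lem_flat} the tensor products are derived. So we obtain a cofibre sequence
$$\Sigma HH(F;R\otimes_FM)\longrightarrow HH(F;M)\longrightarrow HH(C;M).$$
By \eqref{eq_res}, the first term is $2$-truncated and the second is $1$-truncated.
\end{proof}

\section{\bf Topological Hochschild and cyclic homology of the Rees algebra}

In this section all constructions take place in $\infty$-categories of functors on $\Pres(A)$. Put $\TT=THH(k)$. The $THH$ of a $k$-algebra is a $\TT$-module in spectra with $S^1$-action. A $k$-module $W$ is a $\TT$-module through $\TT\to k$. For a flat differential graded algebra $B$ and a bimodule $M$, the cyclic bar construction gives
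\begin{equation}\label{eq_base}
THH(B;M)\otimes_\TT W\simeq HH(B;M\otimes^LW).
\end{equation}

Let $\mu_m\subset S^1$ be the subgroup of order $m$, and let $\Coind_m$ be the right adjoint of restriction from $S^1$ to $\mu_m$. Then $(\Coind_mZ)^{hS^1}=Z^{h\mu_m}$. Since $S^1/\mu_m$ is a circle, $\Coind_m$ commutes with tensoring by an $S^1$-equivariant $\TT$-module, and there is a natural fibre sequence of underlying $\TT$-modules
\begin{equation}\label{eq_coind}
\Sigma^{-1}Z\xrightarrow{\ \iota\ }\Coind_mZ\xrightarrow{\ \epsilon\ }Z.
\end{equation}
Here $\epsilon$ is the counit. The map $\iota$ exhibits $\Coind_mZ$ as the module induced from $\Sigma^{-1}Z$ (the Wirthm\"uller isomorphism).

\subsection{The filtration}

Let $I^m\subseteq C$ be the part of degree at least $2m$. By \eqref{eq_rees}, the $I^m$ form a multiplicative filtration by differential ideals. By Lemma \ref{lem_flat}, projection to homology is a quasi-isomorphism of algebras
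$$\gr C\xrightarrow{\ \sim\ }G:=T_A(L),\qquad L=\Sigma^2N,$$
where $L$ has weight one.

The cyclic bar construction of the filtered algebra $C$ is a tower
$$THH(C)=Q^0\longleftarrow Q^1\longleftarrow Q^2\longleftarrow\cdots$$
of $\TT$-modules with $S^1$-action. The spectrum $Q^m$ is $2m$-connective, since it is a homotopy colimit of smash products $I^{m_0}\wedge\dots\wedge I^{m_q}$ with $\sum m_i\geq m$. The quotient $\gr^mQ=Q^m/Q^{m+1}$ is the part of weight $m$ in $THH(G)$. In particular, $\gr^0Q=THH(A)$. Set
$$X_m=THH(A;L^{\otimes_Am}).$$
This spectrum is $2m$-connective. For $m\geq1$ it is null, by Lemma \ref{lem_flat}.

More generally, a filtered $C$-bimodule $M$ gives a filtration of $THH(C;M)$ with associated graded $THH(G;\gr M)$. The resolution $G\otimes_AL\otimes_AG\mono G\otimes_AG\epi G$ yields natural fibre sequences
\begin{equation}\label{eq_gr}
THH(A;\gr^mM)\xrightarrow{\iota}\gr^mTHH(C;M)\xrightarrow{\epsilon}\Sigma THH(A;L\otimes_A\gr^{m-1}M).
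\end{equation}
For $M=C$ and $m\geq1$ this is a sequence $X_m\to\gr^mQ\to\Sigma X_m$. The next lemma is the known description of $THH$ of a tensor algebra. We include a proof because we need to keep track of $\iota$.

\begin{Lemma}\label{lem_induced}
For $m\geq1$ there is a natural $\mu_m$-action on $X_m$ and a natural equivalence of $\TT$-modules with $S^1$-action
$$\gr^mQ\simeq\Coind_m\Sigma X_m$$
which identifies the maps $\iota$ of \eqref{eq_coind} and \eqref{eq_gr}. Consequently, the two maps $\epsilon$ agree up to an automorphism of $\Sigma X_m$.
\end{Lemma}
\begin{proof}
The $m$-fold edgewise subdivision \cite[\S1]{BHM} presents $THH(G)$, with its $\mu_m$-action, as the realization of $[q]\mapsto(G^{\wedge(q+1)})^{\wedge m}$. This simplicial object receives a $\mu_m$-equivariant map from $[q]\mapsto(L\wedge A^{\wedge q})^{\wedge m}$, whose realization is $X_m$. The map is linear over the subdivided cyclic bar construction of $k$.

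After forgetting the action, the subdivision equivalence is naturally homotopic to the iterated face map, that is, to the multiplication map $THH(G;G^{\otimes_Gm})\to THH(G)$. So the map $X_m\to\gr^mQ$ just constructed is $\iota$. We must show that its adjoint
$$S^1_+\wedge_{\mu_m}X_m\longrightarrow\gr^mQ$$
is an equivalence.

This map is defined for any connective ring spectrum $A$ and connective bimodule $L$, with $\gr^mQ$ understood as the weight $m$ part of $THH(T_A(L))$. Both sides commute with sifted colimits of pairs $(A,L)$. Hence we may assume that $A$ is the free ring spectrum on a finite set $S$, and $L$ is the free bimodule on a finite set $S'$.

Write $S^*$ for the free monoid on $S$. Then $G$ is the spherical monoid ring of $(S\sqcup S')^*$, and $X_m$ is the suspension spectrum of the set $(S'\times S^*)^m$, on which $\mu_m$ acts by rotation. The orbits correspond to cyclic words $w$ with $m$ letters from $S'$. The stabilizer is the group $\mu_w$ of rotational symmetries of $w$.

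The components of weight $m$ in the cyclic bar construction of $(S\sqcup S')^*$ are indexed by the same cyclic words. If $w$ has length $l$, its component is $S^1\times_{\mu_w}\Delta^{l-1}\simeq S^1/\mu_w$. So on each component our map is an $S^1$-equivariant self-map of $S^1/\mu_w$. Such a map has degree one.
\end{proof}

For $m\geq0$, consider the composite
$$\delta_m:\ X_m\xrightarrow{\ \iota\ }\gr^mQ\xrightarrow{\ \partial\ }\Sigma\gr^{m+1}Q\xrightarrow{\ \epsilon\ }\Sigma^2X_{m+1},$$
where $\partial$ is the connecting map of the filtration.

\begin{Lemma}\label{lem_delta}
For any $k$-module $W$, the spectrum $\fib(\delta_m)\otimes_\TT W$ is $(2m+3)$-truncated.
\end{Lemma}
\begin{proof}
By \eqref{eq_gr}, the same composite defines a natural map
$$THH(A;\gr^mM)\longrightarrow\Sigma^2THH(A;L\otimes_A\gr^mM)$$
for every filtered bimodule $M$. Give $I^m$ and $I^m/I^{m+1}$ the induced filtrations. The maps $C\leftarrow I^m\to I^m/I^{m+1}$ are isomorphisms on $\gr^m$. So $\delta_m$ can be computed using $M=I^m/I^{m+1}$.

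For this $M$, the filtration of $THH(C;M)$ is complete, since its $j$-th term is $2j$-connective. By \eqref{eq_gr} its quotients vanish outside the weights $m$ and $m+1$. In weight $m$ the map $\iota$ is an equivalence, and in weight $m+1$ the map $\epsilon$ is an equivalence. Therefore $\fib(\delta_m)\simeq THH(C;I^m/I^{m+1})$. Since $N^{\otimes_Am}$ is flat over $k$, formula \eqref{eq_base} gives
$$\fib(\delta_m)\otimes_\TT W\simeq\Sigma^{2m}HH(C;N^{\otimes_Am}\otimes W).$$
Now apply Lemma \ref{lem_dim3}.
\end{proof}

\subsection{Topological cyclic homology}

By \cite[Cor.~1.5]{NS}, for a bounded below cyclotomic spectrum $Z$,
$$TC(Z)=\fib\big(\varphi-{\rm can}:Z^{hS^1}\to(Z^{tS^1})^\wedge\big),$$
where the completion is profinite. By \cite[\S3, App.~A]{AMMN}, the Frobenius maps on $THH$ of a filtered ring lift naturally to compatible equivariant maps $\varphi_p:Q^m\to(Q^{pm})^{t\mu_p}$. Composing with $Q^{pm}\to Q^m$ makes $Q^\bullet$ a tower of cyclotomic spectra, in which $Q^1$ is the fibre of $THH(C)\to THH(A)$. So (C) gives a fibre sequence
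\begin{equation}\label{eq_rel}
\tilde K(C)\longrightarrow\tilde K(A)\longrightarrow\Sigma TC(Q^1).
\end{equation}

\begin{Lemma}\label{lem_TC}
Let $m\geq1$. The map $TC(\gr^mQ)\to(\gr^mQ)^{hS^1}$ is the norm map $\Sigma(X_m)_{h\mu_m}\to\Sigma(X_m)^{h\mu_m}$. The functor $TC(Q^m)$ is null and $(2m+1)$-connective.
\end{Lemma}
\begin{proof}
Since $pm\geq m+1$, every $\varphi_p$ is naturally zero on $\gr^mQ$. By Lemma \ref{lem_induced}, the map $(\gr^mQ)^{hS^1}\to(\gr^mQ)^{tS^1}$ is the canonical map $\Sigma X_m^{h\mu_m}\to\Sigma X_m^{t\mu_m}$. The spectrum $X_m^{t\mu_m}$ is profinitely complete. Indeed, it is the limit of the spectra $(\tau_{\leq j}X_m)^{t\mu_m}$ \cite[Lemma~I.2.6]{NS}, and the homotopy groups of each of these are killed by a power of $m$. This proves the first claim. In particular, $TC(\gr^mQ)$ is null and $(2m+1)$-connective.

The connectivity of $Q^l$ tends to infinity with $l$. So the limits over $l$ of $Q^l$, of its homotopy fixed points and of its homotopy orbits all vanish. Hence $\lim_lTC(Q^l)=0$, and $TC(Q^m)=\lim_lTC(Q^m/Q^l)$. This tower stabilizes in each degree, so $TC(Q^m)$ is $(2m+1)$-connective. Finally, $\hocolim TC(Q^m)\simeq\hocolim TC(Q^l)$ for all $l\geq m$. This spectrum is $(2l+1)$-connective for all such $l$, so it is zero.
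\end{proof}

\subsection{Comparison with a constant tower}

Let $Y$ be the cofibre of $\TT\to THH(A)$. Denote by $\CC(m)$ the representation of $S^1$ on which $z$ acts by $z^m$, and by $S^{\CC(m)}$ its one-point compactification. Define
$$Y^0=Y,\qquad Y^m=\map(S^{\CC(m)},Y^{m-1}).$$
The cofibre sequence $(S^1/\mu_m)_+\to S^0\to S^{\CC(m)}$ gives a fibre sequence
$$Y^m\longrightarrow Y^{m-1}\longrightarrow\Coind_mY^{m-1},$$
whose second map is the unit of the adjunction. The tower $Y^\bullet$ depends only on $A$.

\begin{Proposition}\label{prop_comparison}
There is a map of towers $\theta^a:Y^a\to\Sigma Q^{a+1}$, $a\geq0$, of $\TT$-modules with $S^1$-action, with the following properties.
\begin{enumerate}
\item $\theta^0$ is the connecting map of $Q^1\to THH(C)/\TT\to Y$.
\item For $m\geq1$, the induced map $\gr^{m-1}Y\to\Sigma\gr^mQ$ is $\Coind_m\psi_m$ for a $\mu_m$-equivariant map $\psi_m:Y^{m-1}\to\Sigma^2X_m$.
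\item For any $k$-module $W$, the spectrum $\fib(\psi_m)\otimes_\TT W$ is $(2m+1)$-truncated.
\end{enumerate}
\end{Proposition}
\begin{proof}
Define $\theta^0$ by (1). Given $\theta^{m-1}$, let $\psi_m$ be adjoint to the composite
$$Y^{m-1}\xrightarrow{\theta^{m-1}}\Sigma Q^m\longrightarrow\Sigma\gr^mQ\simeq\Coind_m\Sigma^2X_m.$$
The adjunction provides the right square in the diagram
$$\begin{tikzcd}
Y^m\arrow[r]\arrow[d,dashed,"\theta^m"]&Y^{m-1}\arrow[r]\arrow[d,"\theta^{m-1}"]&\Coind_mY^{m-1}\arrow[d,"\Coind_m\psi_m"]\\
\Sigma Q^{m+1}\arrow[r]&\Sigma Q^m\arrow[r]&\Sigma\gr^mQ,
\end{tikzcd}$$
and we define $\theta^m$ as the induced map of fibres. This gives (2).

To prove (3), forget the group actions. Then $\psi_m$ is the composite of $\theta^{m-1}$, the projection to $\Sigma\gr^mQ$, and $\epsilon$. In particular, the composite of $THH(A)\to Y$ with $\psi_1$ is $\delta_0$. This gives a cofibre sequence
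$$W\longrightarrow\fib(\delta_0)\otimes_\TT W\longrightarrow\fib(\psi_1)\otimes_\TT W.$$
The case $m=1$ now follows from Lemma \ref{lem_delta}.

For the inductive step, continue the diagram above to the right and use the naturality of \eqref{eq_coind}. We get a commutative diagram
$$\begin{tikzcd}
\Sigma^{-1}Y^{m-1}\arrow[r,"\iota"]\arrow[d,"\Sigma^{-1}\psi_m"]&\Coind_mY^{m-1}\arrow[r,"\partial"]\arrow[d]&\Sigma Y^m\arrow[d,"\Sigma\theta^m"]\\
\Sigma X_m\arrow[r,"\iota"]&\Sigma\gr^mQ\arrow[r,"\partial"]&\Sigma^2Q^{m+1}.
\end{tikzcd}$$
The unit $Y^{m-1}\to\Coind_mY^{m-1}$ is a section of $\epsilon$. So the upper composite, which goes from the fibre of $\epsilon$ to the cofibre of the unit, is an equivalence. Compose the diagram with $\Sigma^2Q^{m+1}\to\Sigma^2\gr^{m+1}Q\to\Sigma^3X_{m+1}$. We find that, up to equivalences of the source and target,
$$\psi_{m+1}=\delta_m\circ\Sigma^{-2}\psi_m.$$
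Hence there is a fibre sequence of $\TT$-modules
$$\Sigma^{-2}\fib(\psi_m)\longrightarrow\fib(\psi_{m+1})\longrightarrow\fib(\delta_m).$$
After tensoring with $W$, the first term is $(2m-1)$-truncated by induction, and the last is $(2m+3)$-truncated by Lemma \ref{lem_delta}. So the middle term is $(2m+3)$-truncated.
\end{proof}

\section{\bf Derived colimits of $K$-functors}

We keep the assumptions and notation of Section 4, and put $\TT_j=\pi_j\TT$.

\subsection{Truncated traces}

Let $Z^\bullet=(Z^0\leftarrow Z^1\leftarrow\cdots)$ be a tower of $\TT$-modules with $S^1$-action. Take the tensor product over $\TT$ of the filtered modules $Z^{\lceil\bullet/2\rceil}$ and $\tau_{\geq\bullet}\TT$. This is a filtration of $Z^0$ with
$$\FF^sZ=\underset{2a+j\geq s}{\hocolim}\ Z^a\otimes_\TT\tau_{\geq j}\TT,\qquad
\FF^sZ/\FF^{s+1}Z=\bigoplus_{2a+j=s}\Sigma^j\gr^aZ\otimes_\TT\TT_j,$$
where $a,j\geq0$. Set $\Theta_s(Z^\bullet)=(Z^0/\FF^sZ)^{hS^1}$. This is an exact functor of $Z^\bullet$. We have $\Theta_0=0$, and the fibre of $\Theta_{s+1}(Z^\bullet)\to\Theta_s(Z^\bullet)$ is
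\begin{equation}\label{eq_layer}
\Delta_s(Z^\bullet)=\bigoplus_{2a+j=s}\Sigma^j(\gr^aZ\otimes_\TT\TT_j)^{hS^1}.
\end{equation}

\begin{Lemma}\label{lem_trunc}
Let $l=\lceil s/2\rceil$. The map $(Z^0)^{hS^1}\to\Theta_s(Z^\bullet)$ factors naturally through $(Z^0/Z^l)^{hS^1}$. The fibre of $(Z^0/Z^l)^{hS^1}\to\Theta_s(Z^\bullet)$ has a natural finite filtration with quotients
$$(\gr^aZ\otimes_\TT\tau_{\geq s-2a}\TT)^{hS^1},\qquad0\leq a<l.$$
\end{Lemma}
\begin{proof}
By \eqref{eq_layer}, replacing $Z^\bullet$ by its quotient $Z^{\min(\bullet,l)}/Z^l$ does not change $\Theta_s$. This quotient is an iterated extension of $l$ towers, the $a$-th of which equals $\gr^aZ$ in positions $0,\dots,a$ and vanishes afterwards. For the $a$-th tower, $\FF^s=\gr^aZ\otimes_\TT\tau_{\geq s-2a}\TT$.
\end{proof}

\begin{Definition}\label{def_theta}
Let $\Theta_s(A)$ and $\Delta_s(A)$ be the values of $\Theta_s$ and $\Delta_s$ on the tower $a\mapsto\map(S^{a\CC(1)},Y)$. The cyclotomic trace gives a map
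$$\tilde K(A)\longrightarrow Y^{hS^1}\longrightarrow\Theta_s(A).$$
We denote its fibre by $K^{(s)}(A)$, and put $K^{(s)}_i(A)=\pi_iK^{(s)}(A)$.
\end{Definition}

The $a$-th quotient of this tower is $\Coind_1\Sigma^{-2a}Y$. Write $\overline{HH}(A)$ for the cofibre of $k\to HH(A;A)$. By \eqref{eq_base} and \eqref{eq_layer},
\begin{equation}\label{eq_layerA}
\Delta_s(A)=\bigoplus_{2a+j=s}\Sigma^{j-2a}\,\overline{HH}(A)\otimes^L\TT_j.
\end{equation}
In particular, $K^{(0)}(A)=\tilde K(A)$, and $K^{(1)}(A)$ is the fibre of the Dennis trace $\tilde K(A)\to\overline{HH}(A)$. If $k$ is a number field, then $\TT=k$, and the Thom isomorphism gives
\begin{equation}\label{eq_number}
\Theta_s(A)=Y^{hS^1}/u^{\lceil s/2\rceil}.
\end{equation}
Here $Y^{hS^1}$ is the reduced negative cyclic complex of $A$, and $u$ is its periodicity operator of degree $-2$.

Fix $r\geq0$. If $r!$ is not invertible in $k$, then in the next proposition and in the proof of Theorem \ref{th_main} we invert it, without changing the notation. We do this in all $K$-theory and $TC$ spectra, and in all $\TT$-modules before taking fixed points. By \eqref{eq_layerA}, the effect on $\Theta_s(A)$ and $K^{(s)}(A)$ is also to invert $r!$. In either case, for $m\leq r$ the functor $(-)^{h\mu_m}$ on these modules agrees with $(-)_{h\mu_m}$. So it preserves $q$-connective, $q$-truncated and null objects.

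Set $\Xi_s=\Theta_s(\Sigma Q^{\bullet+1})$ and $\Delta'_s=\Delta_s(\Sigma Q^{\bullet+1})$. These depend on the presentation.

\begin{Proposition}\label{prop_square}
For $0\leq s\leq2r$ there are natural commutative squares, compatible as $s$ varies,
$$\begin{tikzcd}
\tilde K(A)\arrow[r]\arrow[d]&\Theta_s(A)\arrow[d,"\theta_s"]\\
\Sigma TC(Q^1)\arrow[r,"\rho_s"]&\Xi_s
\end{tikzcd}$$
with the following properties.
\begin{enumerate}
\item The fibre of $\rho_s$ is null and $(s+4)$-connective.
\item The fibre of $\theta_s$ is $(s+2)$-truncated. For $s<2r$, the fibre of the induced map $\Delta_s(A)\to\Delta'_s$ is $(s+3)$-truncated.
\end{enumerate}
\end{Proposition}
\begin{proof}
The maps $S^{\CC(1)}\to S^{\CC(m)}$, $z\mapsto z^m$, are equivariant, fix $S^0$, and have degree $m$. They give a map of towers $Y^a\to\map(S^{a\CC(1)},Y)$ which is an equivalence for $a\leq r$. By \eqref{eq_layer}, $\Theta_s(Y^\bullet)\simeq\Theta_s(A)$ for $s\leq2r$. We define $\theta_s$ by applying $\Theta_s$ to the map of Proposition \ref{prop_comparison}. We define $\rho_s$ as the composite $\Sigma TC(Q^1)\to(\Sigma Q^1)^{hS^1}\to\Xi_s$. The left vertical map comes from \eqref{eq_rel}. The square commutes by Proposition \ref{prop_comparison}(1) and the naturality of the trace with respect to $k\to C\to A$.

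(1) Put $l=\lceil s/2\rceil\leq r$. By Lemma \ref{lem_trunc}, $\rho_s$ factors as
$$\Sigma TC(Q^1)\longrightarrow\Sigma TC(Q^1/Q^{l+1})\longrightarrow\Sigma(Q^1/Q^{l+1})^{hS^1}\longrightarrow\Xi_s.$$
By Lemma \ref{lem_TC}, the fibre of the first map is null and $(2l+4)$-connective, and $2l\geq s$. By the same lemma the second map is an equivalence, because the norm maps for $\mu_m$, $m\leq l$, are equivalences. By Lemmas \ref{lem_trunc} and \ref{lem_induced}, the fibre of the third map has a finite filtration with quotients
$$(\Sigma^2X_m\otimes_\TT\tau_{\geq s-2m+2}\TT)^{h\mu_m},\qquad1\leq m\leq l.$$
These are null, and their connectivity is at least $2+2m+(s-2m+2)=s+4$.

(2) By \eqref{eq_layer} and Proposition \ref{prop_comparison}(2), the fibre of $\Delta_s(A)\to\Delta_s'$ is
$$\bigoplus_{2(m-1)+j=s}\Sigma^j\big(\fib(\psi_m)\otimes_\TT\TT_j\big)^{h\mu_m}.$$
For $s<2r$ we have $m\leq r$ in every summand. By Proposition \ref{prop_comparison}(3), the homotopy groups of each summand vanish above degree $j+2m+1=s+3$. The claim about $\theta_s$ follows by induction on $s$.
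\end{proof}

\subsection{Computation of the colimits}

For $n\geq2$ and $i\geq0$ set
$$\mathcal H_{n,i}(A)=\bigoplus_{1\leq m\leq n/2}H_{4m+i}(A,A\otimes\TT_{n-2m}),$$
$$\Gamma_n=\bigoplus_{1\leq m\leq n/2}\frac{R^{2m}}{R^{2m+1}+[R^2,R^{2m-2}]}\otimes\TT_{n-2m}.$$
Substituting $a=m-1$ in \eqref{eq_layerA} gives $\mathcal H_{n,i}(A)=\pi_{n+2+i}\Delta_{n-2}(A)$. So the fibre sequence $K^{(n-1)}(A)\to K^{(n-2)}(A)\to\Delta_{n-2}(A)$ defines a map
$$t_n:K^{(n-2)}_{n+2}(A)\longrightarrow\mathcal H_{n,0}(A).$$
The map $t_2$ is the Dennis trace $\tilde K_4(A)\to HH_4(A)$.

\begin{Theorem}\label{th_main}
Let $A$ be a flat $k$-algebra and $n\geq2$.
\begin{enumerate}
\item If $\lfloor(n-1)/2\rfloor!$ is invertible in $k$, then $\kappa$ lifts to an isomorphism
$$\colim\ \tilde K_n(F\times_AF)\cong K^{(n-2)}_{n+1}(A).$$
\item If $\lfloor n/2\rfloor!$ is invertible in $k$, there is an exact sequence of functors on $\Pres(A)$
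\begin{equation}\label{eq_four}
0\to{\rm Im}(t_n)\to\Gamma_n\to\tilde K_n(F\times_AF)\to K^{(n-2)}_{n+1}(A)\to0,
\end{equation}
and
$$\colim_i\ \tilde K_n(F\times_AF)\cong\begin{cases}{\rm Im}(t_n),&i=1,\\ \mathcal H_{n,i-1}(A),&i\geq2.\end{cases}$$
\end{enumerate}
Without the assumption on the factorial, each statement holds after that factorial is inverted.
\end{Theorem}
\begin{proof}
Take $r=\lfloor(n-1)/2\rfloor$ in (1) and $r=\lfloor n/2\rfloor$ in (2). For $s\leq2r$, let $\EE_s$ be the fibre of $\tilde K(A)\to\Xi_s$. Proposition \ref{prop_square} factors this map in two ways. Together with \eqref{eq_DC} and \eqref{eq_rel}, this gives fibre sequences
\begin{align}
\Sigma\tilde K(D)&\longrightarrow\EE_s\longrightarrow\fib(\rho_s),\label{eq_E1}\\
K^{(s)}(A)&\longrightarrow\EE_s\longrightarrow\fib(\theta_s).\label{eq_E2}
\end{align}
In both, the first map is compatible with the maps to $\tilde K(A)$. From now on $s=n-2$.

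(1) The fibre of $\theta_s$ is $n$-truncated. So \eqref{eq_E2} gives
\begin{equation}\label{eq_const}
K_i^{(s)}(A)\cong\pi_i\EE_s,\qquad i\geq n+1.
\end{equation}
In particular, these functors are constant. The fibre of $\rho_s$ is $(n+2)$-connective. So \eqref{eq_E1} gives an exact sequence
$$\pi_{n+2}\fib(\rho_s)\longrightarrow\tilde K_n(D)\longrightarrow K^{(s)}_{n+1}(A)\longrightarrow0.$$
Since $\fib(\rho_s)$ is null, the first term has zero colimit by Lemma \ref{lem_bottom}. As $\colim$ is right exact, this proves (1).

(2) Now $s+1\leq2r$. By \eqref{eq_layer} and Lemma \ref{lem_induced},
$$\Delta'_s=\bigoplus_{1\leq m\leq n/2}\Sigma^{n-2m+2}(X_m\otimes_\TT\TT_{n-2m})^{h\mu_m}.$$
This functor is null and $(n+2)$-connective. The group $\mu_m$ acts trivially on $\TT_j$. It acts on $\pi_{2m}X_m=H_0(A,N^{\otimes_Am})$ by cyclic permutation of the factors, without signs, since $L$ lies in even degree. By Lemma \ref{lem_flat}, the coinvariants are the quotient of $R^{2m}/R^{2m+1}$ by $[F,R^{2m}]+[R^2,R^{2m-2}]$. The first of these subgroups lies in the second, because $[f,xy]=[fx,y]+[yf,x]$. Hence $\pi_{n+2}\Delta'_s=\Gamma_n$.

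The fibre of $\Delta_s(A)\to\Delta'_s$ is $(n+1)$-truncated. So $\mathcal H_{n,0}(A)\to\Gamma_n$ is injective, and $\tau_{>n+2}\Delta'_s\simeq\tau_{>n+2}\Delta_s(A)$ is constant. Lemma \ref{lem_bottom} gives
\begin{equation}\label{eq_gamma}
\colim_0\Gamma_n=\colim_1\Gamma_n=0,\qquad\colim_i\Gamma_n=\mathcal H_{n,i-1}(A),\quad i\geq2.
\end{equation}

Consider the map of fibre sequences
$$\begin{tikzcd}
K^{(s+1)}(A)\arrow[r]\arrow[d]&K^{(s)}(A)\arrow[r]\arrow[d]&\Delta_s(A)\arrow[d]\\
\EE_{s+1}\arrow[r]&\EE_s\arrow[r]&\Delta'_s.
\end{tikzcd}$$
Its lower row gives an exact sequence
$$\pi_{n+2}\EE_s\longrightarrow\Gamma_n\longrightarrow\pi_{n+1}\EE_{s+1}\longrightarrow\pi_{n+1}\EE_s\longrightarrow0.$$
By \eqref{eq_const}, the last group is $K^{(s)}_{n+1}(A)$, and the first map is $t_n$ followed by the injection $\mathcal H_{n,0}(A)\mono\Gamma_n$. The fibre of $\rho_{s+1}$ is $(n+3)$-connective, so $\pi_{n+1}\EE_{s+1}=\tilde K_n(D)$ by \eqref{eq_E1}. This proves \eqref{eq_four}.

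The outer terms of \eqref{eq_four} are constant, so they have no higher colimits. Therefore $\colim_i\tilde K_n(D)=\colim_i(\Gamma_n/{\rm Im}(t_n))$ for $i\geq1$. By \eqref{eq_gamma} and the long exact sequence of derived colimits, this group is ${\rm Im}(t_n)$ for $i=1$ and $\mathcal H_{n,i-1}(A)$ for $i\geq2$.
\end{proof}

\subsection{Low degrees and number fields}

\begin{Corollary}\label{cor_low}
For every flat $k$-algebra $A$, the group $\colim_1\tilde K_2(F\times_AF)$ is the image of the Dennis trace $\tilde K_4(A)\to HH_4(A)$, and
$$\colim_i\ \tilde K_2(F\times_AF)=HH_{i+3}(A),\qquad i\geq2.$$
There is an exact sequence
$$\tilde K_5(A)\to HH_5(A)\to\colim\ \tilde K_3(F\times_AF)\to\tilde K_4(A)\to HH_4(A).$$
If $\Omega^1_{k/\ZZ}=0$, the functor $\tilde K_3(F\times_AF)$ is constant.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{th_main} with $n=2,3$. The exact sequence is the one of the fibre $K^{(1)}(A)$ of the Dennis trace. If $\TT_1=\Omega^1_{k/\ZZ}$ vanishes, then $\Gamma_3=0$.
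\end{proof}

\begin{Corollary}\label{cor_number}
Let $k$ be a number field, $A$ a $k$-algebra and $m\geq1$.
\begin{enumerate}
\item The functor $\tilde K_{2m+1}(F\times_AF)$ is constant, and
$$\colim_i\ \tilde K_{2m}(F\times_AF)=HH_{4m+i-1}(A),\qquad i\geq2.$$
\item If $n\geq2$ and $HH_j(A)=0$ for all $j>n$, then $\kappa$ induces an isomorphism $\colim\tilde K_n(F\times_AF)\cong\tilde K_{n+1}(A)$.
\item If $A=k\oplus J$ for a nilpotent ideal $J$, then
$$\colim\ \tilde K_{2m}(F\times_AF)\cong\tilde K_{4m-1}(A),\qquad\tilde K_{2m+1}(F\times_AF)\cong\tilde K_{4m+2}(A).$$
\item For every $n\geq3$ there is a finite-dimensional commutative $k$-algebra $A$ such that $\colim\tilde K_n(F\times_AF)\not\cong\tilde K_{n+1}(A)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
We have $\TT_j=0$ for $j>0$, so (1) follows from Theorem \ref{th_main}(2). In case (2), the spectrum $\Theta_{n-2}(A)$ is $n$-truncated by \eqref{eq_layerA}. Hence $K^{(n-2)}_{n+1}(A)=\tilde K_{n+1}(A)$.

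In case (3), statement (C) gives $\tilde K(A)\simeq TC(Y)$, and $TC(Y)=Y^{hS^1}$ because $Y$ is rational. By \eqref{eq_number},
$$K^{(s)}(A)\simeq\Sigma^{-2\lceil s/2\rceil}\tilde K(A).$$
Take $s=2m-2$ and $s=2m-1$ in Theorem \ref{th_main}(1), and use part (1) of the corollary.

For (4), take $A=k\oplus J$ with $J^2=0$ and $\dim_kJ=d$. For $j\geq1$, Goodwillie's theorem gives $\tilde K_j(A)\otimes_\ZZ\QQ=\overline{HC}_{j-1}(A)$. Connes' complex of $J$ has zero differential, so this group is the module of coinvariants of the signed cyclic permutation of $J^{\otimes j}$. Its dimension is a polynomial in $d$ of degree $j$. By (3), $\colim\tilde K_n(F\times_AF)$ is $\tilde K_j(A)$ with $j\geq2n-1>n+1$. So for large $d$ the two groups have different finite ranks.
\end{proof}

\begin{Remark}\label{rem_axes}
For $A=k$ and $F=k[x]$, the sequence \eqref{eq_four} gives
$$\tilde K_n\big(k[x,y]/(xy)\big)=\bigoplus_{1\leq m\leq n/2}\TT_{n-2m}.$$
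Over a field of characteristic zero this is the result of \cite{GRW}. For $k=\mathbb F_p$ and $n=2p$, the left hand side is the group of big Witt vectors of length $p$ \cite{H}. It has an element of order $p^2$, whereas the right hand side is killed by $p$. So \eqref{eq_four} fails in the first degree excluded by the assumption of Theorem \ref{th_main}(2).
\end{Remark}

\begin{Remark}
The proofs use only the properties of $\Pres(A)$ listed in Lemma \ref{lem_hocolim}. After adjoining units, these also hold for the category of free presentations of a non-unital ring. So Theorem \ref{th_ss} holds for all non-unital rings and Theorem \ref{th_main} for torsion-free ones, with $k=\ZZ$ and with the right hand sides evaluated on the unitalization. This extends the non-unital formula of \cite[Prop.~7.3(2)]{IMS} in the same way.
\end{Remark}

\end{document}
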